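\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Out}{\operatorname{Out}}

\title{Permutation Groups and Quotient Complexity of Boolean Operations of Any Arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Consider permutation semiautomata with $n_1,\dots,n_k$ states over a common alphabet. We determine exactly when every boolean operation that depends on all $k$ arguments yields quotient complexity $n_1\cdots n_k$ for every non-trivial choice of final states. There are only two obstructions: an imprimitive stabilizer, and a linear relation over $\F_2$ between two of the semiautomata. Nothing is assumed about $k$, the alphabet or the transition groups. For $k=2$, sufficient conditions were given by Bell, Brzozowski, Moreira and Reis and by Davies. As an application, we extend the theorem of Bell et al.\ to any number of symmetric or alternating groups and describe all the exceptions of small degree.
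\end{abstract}

\section{Motivation}

The \emph{quotient complexity}, or state complexity, of a regular language is the size of its minimal deterministic finite automaton (DFA). A boolean combination of languages of complexities $n_1,\dots,n_k$ is accepted by a direct product of DFAs, and so has complexity at most $n_1\cdots n_k$. Examples meeting this bound for $k=2$ are classical~\cite{Mas70,YZS94}. We ask which transition structures force the bound to be met.

Let $\cA_1,\dots,\cA_k$ be semiautomata (DFAs without final states) over an alphabet $\Sigma$. Let $\cA_i$ have state set $Q_i$ of size $n_i\ge2$ and initial state $0$. Choosing final states $\emptyset\ne F_i\subsetneq Q_i$ gives languages $L_i$. The tuple $(\cA_1,\dots,\cA_k)$ is \emph{uniformly minimal for} a boolean operation $\varphi$ if $\varphi(L_1,\dots,L_k)$ has complexity $n_1\cdots n_k$ for all such choices. An operation is \emph{proper} if it depends on each of its arguments. The tuple is \emph{uniformly boolean minimal} if it is uniformly minimal for all proper operations.

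Bell, Brzozowski, Moreira and Reis~\cite{BBMR14}, adapting a notion of Restivo and Vaglica~\cite{ReVa12}, considered two semiautomata over a two-letter alphabet with transition groups $S_m$ and $S_n$. They showed that, for $(m,n)\notin\{(2,2),(3,4),(4,3),(4,4)\}$, the pair is uniformly boolean minimal unless it is \emph{conjugate}, that is, unless some bijection between the state sets commutes with all letters.

The closest later work is that of Davies~\cite{Dav18}, who introduced the term uniform boolean minimality and connected it with primitive groups. She gave sufficient conditions for pairs, which cover many pairs of 2-transitive groups, and an exact criterion for maximal complexity when both permutation DFAs have a single final state. The idea of testing stabilizers of rows and columns for primitivity, and the special role of affine groups, also appear in her paper.

We give a necessary and sufficient condition for any number of \emph{permutation semiautomata}, those in which each letter permutes the states. Let $G$ be the transition group of $\cA_1\times\dots\times\cA_k$. For $I\subseteq\{1,\dots,k\}$, let $P_I$ be the subgroup of $G$ fixing the initial state of every $\cA_t$ with $t\notin I$. We write $P_i$ and $P_{ij}$ when $I=\{i\}$ and $I=\{i,j\}$.

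If a group $\Gamma$ acts on $X$, then the subsets of $X$ of even size form an $\F_2\Gamma$-module $E(X)$ under symmetric difference. We say that $\Gamma$ \emph{links} $X$ and $Y$ if there are homomorphisms $\alpha\colon E(X)\to V$ and $\beta\colon E(Y)\to V$ into some $\F_2\Gamma$-module $V$ such that
\[
\alpha(\{x,x'\})=\beta(\{y,y'\})\ne0
\]
for some two-element subsets of $X$ and $Y$. Our two conditions are:
\begin{description}
\item[(P)] For every $i$, the group $P_i$ is primitive on $Q_i$.
\item[(L)] For all $i\ne j$, the group $P_{ij}$ does not link $Q_i$ and $Q_j$.
\end{description}

\begin{theorem}\label{thm:main}
Let $\cA_1,\dots,\cA_k$ be permutation semiautomata over a common alphabet, each with at least two states. The following are equivalent.
\begin{enumerate}
\item The tuple is uniformly boolean minimal.
\item The tuple is uniformly minimal for $L_1\cap\dots\cap L_k$ and for the operations $(L_i\oplus L_j)\cap\bigcap_{t\ne i,j}L_t$, where $i<j$.
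\item Conditions {\rm(P)} and {\rm(L)} hold.
\end{enumerate}
\end{theorem}

For $k=2$ the proof is elementary. For $k\ge3$ it uses consequences of the classification of finite simple groups, which are stated in Section~\ref{sec:prelim} along with our notation. Section~\ref{sec:prim} shows that (P) alone decides the question for monotone operations, and Section~\ref{sec:link} studies (L). Section~\ref{sec:normal} finds elements of $G$ that act on few coordinates, and Section~\ref{sec:main} completes the proof. Section~\ref{sec:sym} treats symmetric and alternating groups, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groups}

Groups are finite and act on the right; see~\cite{DiMo96} for background. The stabilizer of $x$ in $\Gamma$ is $\Gamma_x$. A group is \emph{semiregular} if all its point stabilizers are trivial, and \emph{regular} if it is also transitive. An action is \emph{primitive} if it is transitive and preserves no non-trivial partition. The \emph{socle} $\soc\Gamma$ is the product of the minimal normal subgroups of $\Gamma$.

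\begin{lemma}\label{lem:prim}
Let $\Gamma\le\Sym(X)$ be primitive, and let $x,x'\in X$ be distinct.
\begin{enumerate}
\item A non-trivial subgroup of $\Sym(X)$ normalized by $\Gamma$ is transitive. Hence a regular normal subgroup of $\Gamma$ is minimal normal, and so is a direct power of a simple group.
\item If $N$ is normal in $\Gamma$ and $N_x$ fixes $x'$, then $N_x=1$.
\item If a function $f$ on $X$ satisfies $f(xg)=f(x'g)$ for all $g\in\Gamma$, then $f$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply primitivity to the following invariant equivalence relations: $y$ and $z$ lie in the same orbit of the subgroup; $N_y=N_z$; and $f(yg)=f(zg)$ for all $g$.
\qed
\end{proof}

\subsection{Semiautomata and Boolean Functions}

A \emph{system} is a group $G$ acting on sets $Q_1,\dots,Q_k$, each of size at least two and with a chosen point $0$, such that $G$ is faithful on $Q=Q_1\times\dots\times Q_k$. A tuple of permutation semiautomata defines a system. We write $Q_I=\prod_{i\in I}Q_i$, and $x_{-i}$ for a state $x\in Q$ with its $i$th coordinate omitted. Let $N_i$ be the kernel of the action on $Q_i$, and let $G_i=G/N_i$. Put
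\[
M_I=\bigcap_{t\notin I}N_t,\qquad M_i=M_{\{i\}}.
\]
Thus $M_I$ is the normal subgroup of elements that act only on coordinates in $I$.

To \emph{delete} coordinate $t$ is to forget $Q_t$. To \emph{freeze} it is to pass to the stabilizer of a point of $Q_t$ and then forget $Q_t$. In both cases we factor out the kernel of the remaining action.

A function $\Phi\colon Q\to\F_2$ is \emph{boolean} if $\Phi(x)=\varphi(f_1(x_1),\dots,f_k(x_k))$ for some $\varphi\colon\F_2^k\to\F_2$ and $f_i\colon Q_i\to\F_2$. It depends on every coordinate exactly when $\varphi$ is proper and no $f_i$ is constant. Write $x\sim_\Phi x'$ if $\Phi(xg)=\Phi(x'g)$ for all $g\in G$. This is a $G$-invariant equivalence relation. If $f_i$ is the indicator function of $F_i$, then $\varphi(L_1,\dots,L_k)$ has complexity $|Q|$ if and only if $G$ is transitive on $Q$ and $\sim_\Phi$ is equality.

\subsection{Earlier Results on Finite Groups}\label{sec:facts}

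We use the following parts of the O'Nan--Scott theorem~\cite[Chapter~4]{DiMo96}. Let $\Gamma\le\Sym(X)$ be primitive with socle $J$. Either $J$ is minimal normal, or it is the product of two non-abelian regular minimal normal subgroups. For each minimal normal subgroup $C$ we have $J=C\,C_\Gamma(C)$.

If $J$ is abelian, then $\Gamma$ is \emph{affine}: it consists of affine maps of a space $X$ over some $\F_p$, and $J$ is the group of translations and a simple $\F_p\Gamma$-module. Otherwise $J=T_1\times\dots\times T_r$, where each $T_a$ is isomorphic to a non-abelian simple group $T$, and $\Gamma/J$ embeds in $\Out(T)\wr S_r$. We divide the non-affine groups into two kinds.
\begin{itemize}
\item \emph{Product kind.} Here $J_x=\prod_a(T_a)_x$, where the factors are non-trivial and of equal order. By Lemma~\ref{lem:prim}(2), $(T_a)_x$ is self-normalizing in $T_a$.
\item \emph{Diagonal kind.} Here $J_x=1$, or the $T_a$ are partitioned into parts of equal size $\ell\ge2$ and $J_x$ is a direct product of full diagonal subgroups, one for each part.
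\end{itemize}
If $\Gamma$ has a non-abelian regular normal subgroup, then $\Gamma_x$ is not solvable.

We also use the facts that $4$ divides $|T|$, that $\Out(T)$ is solvable, and that a subdirect product of non-abelian simple groups is a direct product of full diagonal subgroups on disjoint sets of factors (Scott's lemma). Finally, we need four results about a non-abelian simple group $T$.

\begin{description}
\item[(F1)] (Guralnick~\cite{Gur83}.) If $T$ has a subgroup of prime power index $p^a>1$, then $T=A_{p^a}$, or $T=\mathrm{PSL}_n(q)$ with $p^a=(q^n-1)/(q-1)$, or $(T,p^a)$ is one of $(\mathrm{PSL}_2(11),11)$, $(\mathrm M_{11},11)$, $(\mathrm M_{23},23)$, $(\mathrm{PSU}_4(2),27)$.
\item[(F2)] (\cite[Theorem~6.1]{KLST90}.) If $T'$ is simple and $|T'|^a=|T|^b$ with $a,b\ge1$, then $|T'|=|T|$.
\item[(F3)] (\cite[Lemma~2.2]{BaPr03}.) If each of $D,D'\le T^r$ is a direct product of full diagonal subgroups on disjoint sets of at least two factors, then $DD'\ne T^r$.
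\item[(F4)] (\cite[Table~V]{BaPr98}; see also~\cite[Theorem~4.3]{BPS08}.) Let $A,B,C$ be proper subgroups with $T=A(B\cap C)=B(A\cap C)=C(A\cap B)$. Up to order they are as in the table below, except that in the last row one of them may be replaced by its derived subgroup, of index two.
\[
\begin{array}{c|ccc}
T&A&B&C\\\hline
\mathrm P\Omega_8^+(3)&\mathrm P\Omega_8^+(2)&\quad 3^6{:}\mathrm{PSL}_4(3)\quad&\Omega_7(3)\\
\mathrm{Sp}_{4a}(2),\ a\ge2\ &\ \mathrm{Sp}_{2a}(4).2&\mathrm O^-_{4a}(2)&\mathrm O^+_{4a}(2)\\
\mathrm{Sp}_6(2)&\mathrm G_2(2)&\mathrm O_6^-(2)&\mathrm O_6^+(2)
\end{array}
\]
\end{description}

\section{Connectedness and Primitivity}\label{sec:prim}

\begin{lemma}\label{lem:inherit}
Condition {\rm(P)} implies that $G$ is transitive on $Q$, that is, the direct product is connected. If {\rm(P)} and {\rm(L)} hold, then they still hold after a coordinate is deleted or frozen.
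\end{lemma}
\begin{proof}
The stabilizer of the initial states in $Q_1,\dots,Q_{i-1}$ contains $P_i$, and so is transitive on $Q_i$. Transitivity on $Q$ follows by induction. Changing the initial states therefore replaces each $P_I$ by a conjugate, and does not affect (P) or (L). This settles freezing. Deletion can only enlarge the groups $P_I$. Primitivity passes to larger groups, and so does the absence of linking.
\qed
\end{proof}

An operation is \emph{unate} if it becomes monotone when some of its arguments are complemented. Every binary operation other than $\oplus$ and its complement is unate.

\begin{proposition}\label{prop:unate}
If a tuple of permutation semiautomata is uniformly minimal for intersection, then {\rm(P)} holds. If {\rm(P)} holds, then the tuple is uniformly minimal for every proper unate operation.
\end{proposition}
\begin{proof}
Assume uniform minimality for intersection. Then $G$ is transitive on $Q$, so $P_i$ is transitive on $Q_i$. Suppose that $P_i$ has a non-trivial block $F_i$, and take $F_t=\{0\}$ for $t\ne i$. An element of $P_i$ maps $F=F_1\times\dots\times F_k$ to itself or to a disjoint set, and every other element of $G$ maps $F$ to a disjoint set. So the states of $F$ are all equivalent, a contradiction.

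Now assume (P). Let $\varphi$ be proper and unate, and let no $f_i$ be constant. Suppose that $x\sim_\Phi x'$ and $x_i\ne x_i'$. In this proof we treat $0$ and $1$ as real numbers. We can write
\[
\Phi(y)=a(y_{-i})+d(y_{-i})f_i(y_i),
\]
where $d$ is not identically zero and does not change sign.

Choose $g\in G$ uniformly at random. Put $y=xg$, $y'=x'g$ and $\delta=f_i(y_i)-f_i(y_i')$. Both $y$ and $y'$ are uniform on $Q$, and $\Phi(y)=\Phi(y')$. Hence
\[
\mathbb E[\Phi(y)\delta]=\mathbb E[\Phi(y)f_i(y_i)]-\mathbb E[\Phi(y')f_i(y_i')]=0 .
\]
The state $(y_i',y_{-i})$ is also uniform on $Q$. So, conditioned on $y_{-i}=z$, both $y_i$ and $y_i'$ are uniform on $Q_i$, and $\delta$ has mean zero. This conditioning confines $g$ to a coset of the stabilizer of $x_{-i}$, which is primitive on $Q_i$. By Lemma~\ref{lem:prim}(3), $\delta$ is not identically zero on the coset. Therefore $p(z)=\Pr[\delta=1\mid y_{-i}=z]$ is positive for every $z$. Since $f_i(y_i)\delta$ is the indicator of the event $\delta=1$, we obtain
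\[
\mathbb E[\Phi(y)\delta]=\mathbb E[d(y_{-i})\,p(y_{-i})]\ne0,
\]
a contradiction.
\qed
\end{proof}

\section{Linked Semiautomata}\label{sec:link}

From now on, the values of functions are added in $\F_2$.

\begin{lemma}\label{lem:link}
Let $\Gamma$ act primitively on $X$ and on $Y$.
\begin{enumerate}
\item The group $\Gamma$ links $X$ and $Y$ if and only if there are non-constant functions $f\colon X\to\F_2$ and $f'\colon Y\to\F_2$, and points $x\ne x'$ and $y\ne y'$, such that
\[
f(xg)+f'(yg)=f(x'g)+f'(y'g)\quad\text{for all }g\in\Gamma.
\]
\item Suppose that $\Gamma$ induces on $X$ an affine group of even degree with translation module $V$. Then $V$ is a quotient of $E(X)$. If $V$ is also a quotient of $E(Y)$, then $\Gamma$ links $X$ and $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $\alpha(\{x,x'\})=\beta(\{y,y'\})=v\ne0$, take a linear form $\lambda$ with $\lambda(v)=1$. Put $f(z)=\lambda\alpha(\{z\}+\{x\})$ and $f'(z)=\lambda\beta(\{z\}+\{y\})$. Then $f(xg)+f(x'g)$ and $f'(yg)+f'(y'g)$ both equal $\lambda(vg)$.

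Conversely, let $V$ consist of all functions $\Gamma\to\F_2$, with $(vh)(g)=v(hg)$. Put $\alpha(e)(g)=\sum_{z\in e}f(zg)$, and define $\beta$ from $f'$ in the same way. Then $\alpha(\{x,x'\})=\beta(\{y,y'\})$, and this vector is non-zero by Lemma~\ref{lem:prim}(3).

(2) Summing the points of an even subset gives a homomorphism $E(X)\to V$, under which each non-zero vector is the image of a two-element set. A non-zero homomorphism $E(Y)\to V$ is non-zero on some two-element set.
\qed
\end{proof}

\begin{example}
Condition (L) can fail even when (P) holds and both groups are simple and 2-transitive. The group $\mathrm{Sp}_6(2)$ has orbits of sizes $28$ and $36$ on the quadratic forms that polarize to its symplectic form. The stabilizer of a point in either orbit is primitive on the other, so (P) holds. By Proposition~\ref{prop:unate}, union and intersection always have complexity $28\cdot36=1008$. Now fix a vector $u\ne0$ and declare a form $q$ final if $q(u)=1$. For symmetric difference, the language accepted from $(q,q')$ depends only on the non-zero linear form $q+q'$. The complexity is therefore at most $63$.
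\end{example}

We next examine the functions that would occur in a smallest counterexample to Theorem~\ref{thm:main}. For $k\ge2$, call a boolean function $\Phi=\varphi(f_1,\dots,f_k)$ \emph{critical} if the following hold.
\begin{description}
\item[(C1)] $\Phi$ depends on every coordinate.
\item[(C2)] The relation $\sim_\Phi$ is not equality, and distinct equivalent states differ in every coordinate.
\item[(C3)] If a boolean function $\Theta$ is independent of some coordinate, and $x\sim_\Theta x'$ for two states that differ in every coordinate, then $\Theta$ is constant.
\end{description}

\begin{lemma}\label{lem:crit}
Suppose that {\rm(P)} holds and that $\Phi$ is critical.
\begin{enumerate}
\item Every $N_t$ is semiregular on $Q$.
\item If $M_i\ne1$, then $M_i$ is an elementary abelian $2$-group, regular on $Q_i$, and $f_i(zv)=f_i(z)+\lambda_i(v)$ for a non-zero linear form $\lambda_i$ on $M_i$. Moreover, $\Phi+f_i$ is independent of coordinate $i$.
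\item If $M_i\ne1$ and $\Phi+f_1+\dots+f_k$ is constant, then the $\F_2G$-module $M_i$ is a quotient of $E(Q_j)$ for some $j\ne i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By transitivity, every state $x$ is equivalent to some $x'\ne x$.

(1) Let $h\in N_t\cap G_x$. Then $x'h\sim_\Phi x\sim_\Phi x'$, and $x'h$ agrees with $x'$ in coordinate $t$. So $x'h=x'$ by (C2). For any $i$, the stabilizer $P$ of $x_{-i}$ is primitive on $Q_i$. The stabilizer of $x_i$ in the normal subgroup $N_t\cap P$ is $N_t\cap G_x$, which also fixes $x_i'\ne x_i$. By Lemma~\ref{lem:prim}(2), it acts trivially on $Q_i$. Since $i$ was arbitrary, $N_t\cap G_x=1$.

(2) The group $M_i$ is transitive on $Q_i$ by Lemma~\ref{lem:prim}(1), and hence regular by (1). Its centralizer $C$ in $\Sym(Q_i)$ is regular, isomorphic to $M_i$, and normalized by $G_i$. Let $C_0$ be the subgroup of those $c\in C$ for which $f_i(zc)+f_i(z)$ does not depend on $z$.

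Choose $x$ so that $\Phi(\cdot,x_{-i})$ is not constant, and write $x_i'=x_ic$ with $1\ne c\in C$. Applying the elements of $M_i$ to $x$ and $x'$ gives
\[
\Phi(z,x_{-i})=\Phi(zc,x'_{-i})\quad\text{for all }z\in Q_i .
\]
Neither side is constant. Up to additive constants, the two sides are therefore $f_i(z)$ and $f_i(zc)$, and so $c\in C_0$. For $g$ in the stabilizer $P$ of $x_{-i}$, the same argument applied to $xg$ and $x'g$ gives $c^g\in C_0$. These conjugates generate a transitive group by Lemma~\ref{lem:prim}(1), so $C_0=C$.

Thus $c\mapsto f_i(zc)+f_i(z)$ is a homomorphism $C\to\F_2$. It is non-zero because $f_i$ is not constant. Since $C$ is a direct power of a simple group, it is an elementary abelian $2$-group, and $C=M_i$.

Write $\Phi=a+df_i$, where $a$ and $d$ are boolean and independent of coordinate $i$. If $\lambda_i(v)=1$, then $d(y)=\Phi(y)+\Phi(yv)$ for all $y$. So $x\sim_d x'$, and $d$ is constant by (C3). By (C1), $d=1$.

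(3) Write $x_i'=x_iv$ with $v\in M_i$. Put $E=\bigoplus_{j\ne i}E(Q_j)$ and $e=(\{x_j,x_j'\})_{j\ne i}$. Every linear form on $E$ is obtained by summing some functions $h_j\colon Q_j\to\F_2$ over subsets. If the form vanishes on the submodule generated by $e$, then $x\sim_\Theta x'$ for $\Theta=\sum_{j\ne i}h_j$. By (C3), every $h_j$ is then constant, and the form is zero. Hence $e$ generates $E$.

Let $W$ be the submodule of $M_i\oplus E$ generated by $(v,e)$. The linear form defined by $\lambda_i$ and the $f_j$ vanishes on $W$ but not on $M_i$. As $M_i$ is a simple module, $W\cap M_i=0$. So $W$ is the graph of a homomorphism $E\to M_i$ that sends $e$ to $v\ne0$. Its restriction to some $E(Q_j)$ is non-zero, and hence surjective.
\qed
\end{proof}

\section{Normal Subgroups of the Transition Group}\label{sec:normal}

The next lemma can be read off from Praeger's classification of inclusions between primitive groups~\cite{Pra90}. We include a direct proof.

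\begin{lemma}\label{lem:incl}
Let $P\le\Gamma\le\Sym(X)$ be primitive groups, and let $J=\soc\Gamma$.
\begin{enumerate}
\item If $J$ is non-abelian or $|X|$ is odd, then $P\cap J\ne1$.
\item If $\Gamma$ is of diagonal kind, then $P$ contains a simple direct factor of $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $P\cap J=1$, and let $Y$ be a minimal normal subgroup of $P$. If $Y$ is an abelian $p$-group, then it is regular and is its own centralizer in $\Sym(X)$. But $p$ divides $|J|$, so $Y$ centralizes a non-identity element of $J$, a contradiction. Thus $Y$ is non-abelian.

If $J\cong T^r$ is non-abelian, then $Y$ embeds in $\Out(T)\wr S_r$, and hence in $S_r$. So $|X|$ divides $r!$. This is impossible, because $p^r$ divides $|X|$ for some prime $p$ (take $p=2$ for the diagonal kind).

Now let $X$ be an affine space over $\F_p$ with $p$ odd. Having prime power degree, $P$ is of product kind. Let its socle be $T_1\times\dots\times T_r$, with $|T_1:(T_1)_x|=p^a$. The set of fixed points of $\prod_{b>1}(T_b)_x$ is the orbit $xT_1$. This orbit is therefore an affine subspace of dimension $a$, and $T_1$ embeds in $\mathrm{GL}_a(p)$.

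Apply (F1). The group $\mathrm{PSU}_4(2)$ is excluded because $5$ does not divide $|\mathrm{GL}_3(3)|$. In every other case $T_1$ has an element of order $p^a$. For $\mathrm{PSL}_n(q)$ this is a Singer cycle: we have $\gcd(n,q-1)=1$, since otherwise $p\mid q-1$ and the $p$-part of $(q^n-1)/(q-1)$ is at most $n$. But the $p$-elements of $\mathrm{GL}_a(p)$ have order at most $p^{a-1}$, a contradiction.

(2) By (1), $R=P\cap J$ is transitive. If $J_x=1$, then $R=J$, so assume that $J_x\ne1$. Let $\pi_a\colon J\to T_a$ be the projections, and put
\[
\bar R=\prod_a\pi_a(R),\qquad B=\prod_a\pi_a(\bar R_x).
\]
Then $P$ normalizes $\bar R$, and $P_x$ normalizes $B$. The subgroup $BP_x$ contains the point stabilizer $\bar R_xP_x$ of the primitive group $\bar RP$. So $B$ either fixes $x$ or is transitive. That is, $B=\bar R_x$ or $B=\bar R$.

If $B=\bar R_x$, then $B=1$, because $T_a\cap J_x=1$ for all $a$. So $R=\bar R$ is a regular normal subgroup of $P$, and hence a power of a simple group $T'$. Its order is a power of $|T|$, so $|T'|=|T|$ by (F2). A non-trivial direct factor $\pi_a(R)$ of $R$ must then be all of $T_a$.

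If $B=\bar R$, then the groups $\pi_a(R)$ in any one part of size $\ell$ have a common order $m$. That part contributes a factor $m^{\ell-1}$ to $|\bar R:\bar R_x|=|T|^{(\ell-1)r/\ell}$. Hence $m=|T|$ for each part, and $R$ is subdirect. Since $RJ_x=J$, Scott's lemma and (F3) show that $R$ contains some $T_a$.
\qed
\end{proof}

\begin{proposition}\label{prop:normal}
If a system satisfies {\rm(P)} and {\rm(L)}, then either some $M_i$ is non-trivial, or some $M_{\{i,j\}}$ contains a non-identity element that fixes a point of $Q$.
\end{proposition}
\begin{proof}
\emph{Reduction.} We use a standard argument on chief factors. For a chief factor $C$ of $G$, let $\iota(C)$ be the group of elements that induce inner automorphisms on $C$. It depends only on the $G$-isomorphism type of $C$. Let $J_j$ be the preimage in $G$ of $\soc G_j$. A minimal normal subgroup $C$ of $G_j$ has $\iota(C)=J_j$, whereas a chief factor $C$ of $G/J_j$ has $\iota(C)>J_j$.

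Let $J$ be minimal under inclusion among the $J_j$. On the set $\{j:J_j=J\}$, join $j$ to $l$ when $G_j$ and $G_l$ have $G$-isomorphic minimal normal subgroups. Let $I$ be a connected component, and put $N=\bigcap_{j\in I}N_j$.

Every chief factor $C$ of $G$ between $N$ and $J$ is $G$-isomorphic to a minimal normal subgroup of some $G_j$ with $j\in I$, so $\iota(C)=J$. Suppose that $C$ also occurs as a chief factor of $G_l$. The minimality of $J$ then forces $J_l=J$ and places that occurrence in the socle of $G_l$, so $l\in I$. Consequently $J/N$ and $G/M_I$ have no chief factor of $G$ in common. It follows that $JM_I/NM_I$ is trivial, that is, $J\le NM_I$.

Each element of $J$ thus agrees on $Q_I$ with an element that acts trivially on all the other coordinates. We may therefore delete those coordinates, provided that we find the required element in $J$. Now $J$ is the full preimage of $\soc G_j$ for every $j$. The case $k=1$ is clear. For $k\ge2$ we have $M_i\le J$, so we may assume that all the $M_i$ are trivial. Put $R_i=P_i\cap J$. Its image in $G_i$ is the intersection of $\soc G_i$ with the image of $P_i$.

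\smallskip
\emph{Case 1: some socle is abelian.} Then all the socles are isomorphic $\F_pG$-modules. If $p=2$, Lemma~\ref{lem:link}(2) contradicts (L). If $p$ is odd, then $R_1\ne1$ by Lemma~\ref{lem:incl}. On each $Q_j$ with $j\ne1$, the group $R_1$ acts by translations and fixes a point. So $R_1\le M_1$, a contradiction.

\smallskip
In the remaining cases all the socles are non-abelian. By Scott's lemma, $J$ is a direct product of non-abelian minimal normal subgroups of $G$, which we call \emph{vertices}. One or two vertices act non-trivially on each $Q_j$. If there are two, we regard $j$ as an \emph{edge} joining them. This graph is connected, by the choice of $I$ and because distinct vertices are not $G$-isomorphic. By Lemma~\ref{lem:incl}, each $R_i$ is transitive on $Q_i$. Hence $J$ is transitive on $Q$.

\smallskip
\emph{Case 2: there are at least two vertices.} Choose a spanning tree and an edge $i$ in it. For any edge $j$, the stabilizer of $0\in Q_j$ in the product of its two ends is the graph of an isomorphism between them. So the subgroup of $J$ fixing $0\in Q_j$ for all tree edges $j\ne i$ has the form $D\times D'$. Here $D$ is a diagonal subgroup of the product of the vertices on one side of $i$, and $D'$ is one for the other side.

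The group $D\times D'$ contains $R_i$ and acts faithfully on $Q_i$ as $\soc G_i$. As $G_i$ is of diagonal kind, Lemma~\ref{lem:incl}(2) shows that $R_i$ contains a simple direct factor $T$ of, say, $D$.

Let $j$ be a coordinate that is not a tree edge. Then $D\times D'$ contains $R_j$, and so is transitive on $Q_j$. Its normal subgroup $T$ fixes $0\in Q_j$, and hence acts trivially on $Q_j$. Since $T$ projects non-trivially to every vertex on the side of $D$, all of those vertices act trivially on $Q_j$. One of them is a leaf of the tree, and therefore acts on only one coordinate. This contradicts our assumption.

\smallskip
\emph{Case 3: there is one vertex.} Then $J=T_1\times\dots\times T_r$ is faithful on every $Q_j$, and so is $G$. No $R_i$ contains a factor $T_a$, since $T_a$ would then act trivially on $Q_j$ for $j\ne i$. By Lemma~\ref{lem:incl}(2), every $G_j$ is of product kind. Let $B_j$ be the stabilizer of $0\in Q_j$ in $T=T_1$. It is a proper self-normalizing subgroup, and $|Q_j|=|T:B_j|^r$. The transitivity of $J$ on $Q$ gives $T=B_j\bigcap_{l\ne j}B_l$ for all $j$.

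Suppose that $k\ge3$. If $B_2\cap B_3$ has a non-trivial normal $p$-subgroup, then so does the stabilizer in $G$ of $(0,0)\in Q_2\times Q_3$. That stabilizer is faithful and primitive on $Q_1$, so $|T:B_1|$ is a power of $p$. We show that this fails when $(B_1,B_2,B_3)=(A,B,C)$ is as in (F4). The variants with derived subgroups do not arise, as those subgroups are not self-normalizing.
\begin{itemize}
\item In the first row, $B$ is transitive on the $1080$ cosets of $C$. Since $3^6\nmid1080$, its normal subgroup $3^6$ meets $C$ non-trivially. But $|T:A|=3^7\cdot13$.
\item In the other rows, $B$ and $C$ stabilize quadratic forms of opposite types. Their difference is $\langle\cdot,v\rangle$, where $v$ is non-singular for both forms. The transvection along $v$ is a central involution of $B\cap C$. But $3$ divides $|T:A|$.
\end{itemize}

So $k=2$, and it remains to show that $B_1\cap B_2\ne1$. Suppose otherwise, and let $H$ be the stabilizer of $(0,0)$ in $G$. Since $G=JH$, the group $H$ permutes the $T_a$ transitively. Let $\Delta$ be the group of automorphisms of $T$ induced by the normalizer of $T$ in $H$. It preserves $B_1$ and $B_2$, so its inner elements come from $N_T(B_1)\cap N_T(B_2)=1$. Thus $\Delta$ embeds in $\Out(T)$ and is solvable.

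The group $R_1$ is the direct product of the $r$ conjugates of $B_2$ under $H$, and is regular on $Q_1$. The $H$-conjugates of a proper non-trivial $\Delta$-invariant subgroup of $B_2$ would generate a proper non-trivial $H$-invariant subgroup of $R_1$. This would contradict the primitivity of $P_1=R_1H$. So $B_2\rtimes\Delta$ is primitive on $B_2$ and has solvable point stabilizers. Hence $B_2$ is elementary abelian, and by symmetry so is $B_1$. Then $|T|=|B_1||B_2|$ has at most two prime divisors, contrary to Burnside's theorem.
\qed
\end{proof}

\section{Permutation Groups and Complexity of Boolean Operations}\label{sec:main}

\begin{proposition}\label{prop:main}
Suppose that {\rm(P)} and {\rm(L)} hold, that $\Phi$ is boolean, and that $x\sim_\Phi x'$. Then $\Phi$ is independent of every coordinate in which $x$ and $x'$ differ.
\end{proposition}
\begin{proof}
Take a counterexample with $k$ as small as possible. By Lemma~\ref{lem:prim}(3), $k\ge2$. By Lemma~\ref{lem:inherit}, the proposition holds once any coordinate has been deleted or frozen.

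Deletion gives (C1) and (C3). For (C2), suppose that two equivalent states differ in coordinate $i$ and agree in coordinate $t$. Choose $z\in Q_t$ such that $\Phi$, with coordinate $t$ set to $z$, still depends on coordinate $i$. Translating the two states so that their $t$th coordinate is $z$, and freezing it, gives a smaller counterexample. Thus $\Phi$ is critical.

If $k=2$, then either $\varphi$ is unate, contrary to Proposition~\ref{prop:unate}, or $\Phi+f_1+f_2$ is constant, contrary to (L) and Lemma~\ref{lem:link}(1). So $k\ge3$.

Put $I=\{i:M_i\ne1\}$, and let $U$ be the set of remaining coordinates. Each $M_{\{i,j\}}$ lies in some $N_t$, and is semiregular by Lemma~\ref{lem:crit}(1). So $I\ne\emptyset$ by Proposition~\ref{prop:normal}. By Lemma~\ref{lem:crit}(2),
\[
\Phi=\sum_{i\in I}f_i+\Psi,\qquad \Psi=\psi\big((f_t)_{t\in U}\big),
\]
where $\psi$ depends on all its arguments. If $\psi$ had degree at most one as a polynomial over $\F_2$, then Lemmas~\ref{lem:crit}(3) and~\ref{lem:link}(2) would contradict (L). So $\psi$ has degree at least two, and $|U|\ge2$. We claim that
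\begin{equation}\label{eq:factor}
\Psi=c+(f_j+\varepsilon)\,d
\end{equation}
for some $j\in U$, some $c,\varepsilon\in\F_2$, and some non-constant function $d$ of the coordinates in $U\setminus\{j\}$.

For $|U|=2$ this follows from the identity $uu'+\alpha u+\beta u'=(u+\beta)(u'+\alpha)+\alpha\beta$. So let $|U|\ge3$. The abelian group $V=\prod_{i\in I}M_i$ is regular on $Q_I$. Since $M_I$ contains $V$ and is semiregular, $M_I=V$. Deleting the coordinates in $I$ thus gives a system with group $G/V$, to which we apply Proposition~\ref{prop:normal}.

The second outcome of that proposition would give an element $g\notin V$ that lies in some $N_t$ with $t\in U$ and fixes a point of $Q_U$. Some element of $gV$ would then fix a point of $Q$, contrary to Lemma~\ref{lem:crit}(1). So the first outcome holds: for some $j\in U$, the group $N=M_{I\cup\{j\}}$ is larger than $V$.

If $N$ centralized $V$, each element of $N$ would agree on $Q_I$ with an element of $V$, and $M_j$ would be non-trivial. Hence $N$ acts non-trivially on the simple $G$-module $M_i$ for some $i\in I$. The vectors fixed by $N$ form a proper $G$-submodule, which must be zero. By Clifford's theorem $M_i$ is a semisimple $N$-module, so it has no trivial composition factor. Its annihilator in $\F_2N$ is therefore not contained in the augmentation ideal. In other words, there is a set $W\subseteq N$ of odd size such that
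\[
\sum_{g\in W}v^g=0\quad\text{for all }v\in M_i .
\]

Write $\Psi=a+df_j$, where $a$ and $d$ are boolean combinations of the $f_t$ with $t\in U\setminus\{j\}$. For a function $h$, put $h^*(y)=\sum_{g\in W}h(yg)$. Since $N$ acts trivially on the coordinates in $U\setminus\{j\}$ and $|W|$ is odd,
\[
\Phi^*=\sum_{s\in I}f_s^*+a+df_j^* .
\]
This function is boolean, and $x\sim_{\Phi^*}x'$. For $v\in M_i$ we have $f_i(zvg)=f_i(zg)+\lambda_i(v^g)$, so $f_i^*$ is constant. By (C3), $\Phi^*$ is constant. Fixing values for the coordinates in $I\cup\{j\}$ gives $a=c+\varepsilon d$ for some constants $c$ and $\varepsilon$. This proves~\eqref{eq:factor}. The function $d$ is not constant, because $\Psi$ depends on the coordinates in $U\setminus\{j\}$.

Finally, consider the point of $Q_U$ whose $j$th coordinate comes from $x$ and whose other coordinates come from $x'$. Since $G$ is transitive on $Q_U$, we may translate $x$ and $x'$ together so that $f_j(x_j)=\varepsilon$ and $d(x')=0$. For every $g$ that fixes this mixed point, \eqref{eq:factor} gives $\Psi(xg)=c=\Psi(x'g)$, and hence
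\[
\sum_{i\in I}f_i(x_ig)=\sum_{i\in I}f_i(x_i'g).
\]
Freezing the coordinates in $U$ at the mixed point now gives a counterexample with $|I|<k$ coordinates, a contradiction.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Statement 1 includes statement 2. Statement 3 implies statement 1 by Lemma~\ref{lem:inherit} and Proposition~\ref{prop:main}.

Assume statement 2. Then (P) holds by Proposition~\ref{prop:unate}. Suppose that $P_{ij}$ links $Q_i$ and $Q_j$, and take $f,f',x,x',y,y'$ from Lemma~\ref{lem:link}(1). Use $f$ and $f'$ to define $F_i$ and $F_j$, and put $F_t=\{0\}$ for all other $t$. Consider the states with entries $(x,y)$ and $(x',y')$ in coordinates $i,j$, and $0$ elsewhere. For the operation $(L_i\oplus L_j)\cap\bigcap_{t\ne i,j}L_t$, no element of $P_{ij}$ distinguishes them, and every other element of $G$ sends both to non-final states. This contradiction proves (L).
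\qed
\end{proof}

\begin{remark}
The criterion can be tested in time polynomial in $|\Sigma|\,n_1\cdots n_k$. Schreier's lemma provides generators for $P_i$ and $P_{ij}$, and testing primitivity is standard. Linking occurs exactly when some element $(\{x,x'\},\{y,y'\})$ of $E(Q_i)\oplus E(Q_j)$ generates a $P_{ij}$-submodule that does not contain $(\{x,x'\},\emptyset)$. This is decided by Gaussian elimination.
\end{remark}

For two semiautomata whose kernels differ, a setting also studied in~\cite{Dav18}, every failure of (L) comes from an affine group.

\begin{corollary}
Let $k=2$, and suppose that some word acts as the identity in $\cA_2$ but not in $\cA_1$. The pair fails to be uniformly boolean minimal if and only if {\rm(P)} fails, or $G_1$ is affine of even degree and its translation module is a quotient of the $G$-module $E(Q_2)$.
\end{corollary}
\begin{proof}
Assume (P). If (L) fails, Lemma~\ref{lem:link}(1) gives a function $f_1+f_2$ that is critical, by Lemma~\ref{lem:prim}(3). Since $M_1=N_2\ne1$, parts (2) and (3) of Lemma~\ref{lem:crit} apply. The converse is Lemma~\ref{lem:link}(2).
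\qed
\end{proof}

\section{Results for Symmetric and Alternating Groups}\label{sec:sym}

A four-state permutation semiautomaton acts on the three partitions of its state set into two pairs. We call the resulting three-state semiautomaton its \emph{resolvent}. Resolvents account for the exceptions in degrees three and four.

\begin{theorem}\label{thm:sym}
Suppose that each $G_i$ is $S_{n_i}$ or $A_{n_i}$. Then $(\cA_1,\dots,\cA_k)$ is uniformly boolean minimal if and only if
\begin{enumerate}
\item at most one $n_i$ equals $2$, and
\item the direct product is connected, and remains so when any one or two of its four-state factors are replaced by their resolvents.
\end{enumerate}
If all $n_i\ge5$, this happens if and only if no two of the semiautomata are conjugate.
\end{theorem}
\begin{proof}
A conjugate pair disconnects the product, since the graph of the conjugating bijection is invariant. So assume that there is no such pair.

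We first show that every instance of (P) or (L) involving a coordinate $i$ with $n_i\ge5$ holds. Apply Scott's lemma to the last term of the derived series of $G$. It partitions the coordinates of degree at least five into classes. For each class there is a simple normal subgroup $T$ of $G$ that induces the alternating group on each coordinate of the class and acts trivially elsewhere. A $T$-equivariant bijection between two state sets of a class would be unique, hence $G$-equivariant, and would give a conjugate pair. So a class consists of one coordinate, or of two coordinates carrying the two inequivalent actions of $A_6$ on six points.

Let $T$ belong to the class of $i$. Then $T\cap P_i$ induces $A_{n_i}$ or $\mathrm{PSL}_2(5)$ on $Q_i$, and is 2-transitive. Thus $P_i$ is primitive on $Q_i$. Suppose that $P_{ij}$ links $Q_i$ and $Q_j$, with $v=\alpha(\{x,x'\})=\beta(\{y,y'\})$. If $j$ is outside the class of $i$, then $T\cap P_i$ acts trivially on $Q_j$ and fixes $v$. If $j$ is in the class, then $v$ is fixed by the stabilizers of $\{x,x'\}$ and of $\{y,y'\}$ in $T=A_6$. These are maximal subgroups. They are distinct, because a 3-cycle on $Q_i$ acts on $Q_j$ as a product of two 3-cycles. So $T$ fixes $v$. In both cases 2-transitivity shows that $\alpha$ sends every two-element set to $v$. Adding the three sides of a triangle gives $v=0$, a contradiction. This proves the last sentence of the theorem.

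Now assume that the product is connected, and consider the coordinates of degree at most four. A transitive group of degree two or three is primitive. One of degree four is primitive exactly when it is transitive on the three partitions into pairs. So (P) holds if and only if replacing any one four-state factor by its resolvent preserves connectedness.

Assume (P), and let $n_i,n_j\le4$. By Lemma~\ref{lem:prim}(3), each two-element set generates the $P_{ij}$-module $E(Q_i)$. Hence this module has a unique simple quotient $W_i$, namely $E(Q_i)$ if $n_i\le3$ and $E(Q_i)/\{\emptyset,Q_i\}$ if $n_i=4$. Every non-zero vector of $W_i$ is the image of a two-element set. It follows that $P_{ij}$ links $Q_i$ and $Q_j$ if and only if $W_i\cong W_j$.

This isomorphism holds if $n_i=n_j=2$, and fails if exactly one of the two degrees is $2$. For $n_i\in\{3,4\}$, the three non-zero vectors of $W_i$ form a set $\bar Q_i$ that is a copy of $Q_i$ or of the state set of the resolvent. Then $W_i\cong W_j$ means that there is an equivariant bijection $\bar Q_i\to\bar Q_j$. The orbits of $P_{ij}$ on $\bar Q_i\times\bar Q_j$ have sizes divisible by three. So such a bijection exists exactly when this action is intransitive, that is, when the corresponding direct product is disconnected. The result now follows from Theorem~\ref{thm:main}.
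\qed
\end{proof}

In the setting of~\cite{BBMR14}, a product of two semiautomata is connected unless they are conjugate~\cite[Theorem~2]{BBMR14}. Theorem~\ref{thm:sym} therefore settles the four excluded pairs of degrees. Every pair of degrees $(2,2)$ fails. A pair of degrees $(3,4)$ or $(4,3)$ fails exactly when the three-state factor is conjugate to the resolvent of the other factor. A pair of degrees $(4,4)$ fails exactly when the two resolvents are conjugate.

\begin{example}
For $k\ge3$ it is not enough that the product is connected and every pair is uniformly boolean minimal. Let $\omega$ generate $\F_4^\times$, and let $G$ consist of the maps
\[
(x,y,z)\mapsto(x+a,\ y+b,\ \omega^{a+b}z+c)
\]
of $\F_3\times\F_3\times\F_4$. This group is transitive. On pairs of coordinates it induces $A_3\times A_3$ or $A_3\times A_4$, so each pair satisfies Theorem~\ref{thm:sym}. However, $P_3$ consists of the translations of $\F_4$ and is imprimitive.
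\end{example}

\section{Conclusions}\label{sec:conc}

Conditions (P) and (L) characterize the tuples of permutation semiautomata for which all proper boolean operations have maximal quotient complexity under all non-trivial choices of final states. If any proper $k$-ary operation fails, then one of $1+\binom k2$ explicit operations fails. For arbitrary semiautomata, the conditions remain sufficient when applied to the group induced by the words that permute every state set. We have not determined the exact criterion in that wider setting.

\end{document}
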